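# From Brownian hard spheres to kinetically constrained models of glasses: a mapping with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetically constrained models (KCMs) are meant to describe a coarse-grained mobility field of interacting particles, but existing mappings from particles are numerical or approximate. We prove such a mapping for identical Brownian hard discs or spheres in a designed, temperature-independent periodic potential. The spins are obtained by thresholding the local mean-square displacement on the cage time scale. Their equilibrium dynamics is that of a KCM, up to an error that vanishes on cooling, uniformly in system size and out to arbitrarily long times. The shape of the potential selects one-spin, two-spin, East or North-East facilitation. In particular, a chain of hard discs has $\ln\tau\sim J^2/(2T^2\ln2)$.

## I. INTRODUCTION

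One explanation of slow relaxation in glass formers is dynamic facilitation: a region can rearrange only when a nearby region is mobile. KCMs express this idea through spins with trivial thermodynamics and restricted flips [1–3]. Many of their relaxation times are now known rigorously [4–6]. Much less is known about how the spins and their rules arise from particles.

Downton and Kennett [7] addressed this question by simulating soft discs. They defined spins by thresholding the local mean-square displacement (MSD) in the iso-configurational ensemble [8], and found flip probabilities resembling those of the one-spin facilitated Fredrickson–Andersen (FA) model. However, the constraint appeared only for coarse-graining times of order the structural relaxation time $t_\alpha$. The fragility of the liquid therefore entered through the time step and was not explained by the KCM. The measured rates obeyed detailed balance only approximately, and the Markov property was assumed.

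Later work identified localized excitations with East-like statistics in simulations [9] and proposed an elastic mechanism for facilitation [10]. Facilitation has also been studied in simple confined hard-particle systems [11], and soft constraints have been derived perturbatively for Rydberg gases [12]. In plaquette models, effective constraints arise from multi-spin lattice interactions [13]. The closest rigorous result is a recent super-Arrhenius lower bound for the triangular plaquette model [14]. That work establishes KCM-like behavior, but does not map the dynamics onto a KCM. The lack of a microscopic basis for the rules remains a standard objection to KCMs [14,15].

Here we construct continuum particle systems for which the MSD procedure of Ref. [7] provably yields a KCM. The particles interact only through hard cores. The coarse-graining time is far shorter than $t_\alpha$, the Markov property is derived, and the fragility comes from the KCM. To our knowledge this is the first derivation of a KCM from continuum particles with errors uniform in size and time. The price is that the cages are supplied by an external potential, so we prove nothing about the bulk liquid of Ref. [7].

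Section II defines the particle system. Section III gives the coarse graining and the proofs, and Sec. IV discusses their scope.

## II. BROWNIAN DYNAMICS MODEL

Let $\Lambda\subset\mathbb Z^d$ be finite. To each $i\in\Lambda$ attach a hard sphere of diameter $5/4$ in $\mathbb R^{d+1}$, centered at

$$
r_i=\Big(i+\lambda u_i,\ (-1)^{i_1+\dots+i_d}\big(\tfrac38-\tfrac43\lambda z_i\big)\Big).
$$

Here $\lambda$ is small and $x_i=(u_i,z_i)$ ranges over a bounded cavity $X$. For $d=1$ this is a zigzag chain of discs, and for $d=2$ it is a buckled monolayer of spheres. Only nearest neighbors can touch. For $j=i+e$,

$$
|r_j-r_i|^2=\tfrac{25}{16}-2\lambda\,[a_e(x_i)+a_{-e}(x_j)]+O(\lambda^2),\qquad a_e(x)=z+e\cdot u. \tag{1}
$$

We call $a_e$ the *reach* in direction $e$. Up to $O(\lambda)$, two spheres overlap when their reaches have a positive sum.

A *rule* $U$ is a nonempty set of unit lattice vectors containing no opposite pair. Fix any nonempty family $\mathcal U$ of rules, and put

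$$
v_0=(0,-1),\qquad v_1=(0,-3),\qquad y_U=\Big(\sum_{e\in U}e,\ \tfrac12\Big),\qquad \mathcal K=\{|u|_\infty<\tfrac34z\}.
$$

For small $\eta>0$ the cavity has the following parts.

- The two *wells* are $W_0=(v_0+\mathcal K)\cap\{z<-1+\eta\}$ and $W_1=(v_1+\mathcal K)\cap\{z<-5/2\}$.
- The *corridor* $K_{U,b}$, for $b=0,1$, is the interior of the convex hull of $v_b$ and the ball of radius $\eta$ about $y_U$.
- The *gate* $\Gamma_U$ is $(K_{U,0}\cup K_{U,1})\cap\{z>2/5\}$.

Set $X_b=W_b\cup\bigcup_UK_{U,b}$, $X=X_0\cup X_1$ and $\Gamma=\bigcup_U\Gamma_U$. The segments $[v_b,y_U]$ meet only at common endpoints. For small $\eta$, corridors of different rules are therefore disjoint, and $X_0$ meets $X_1$ only inside the gates. Also $X_b\subset v_b+\mathcal K$.

The potential $V$ equals $V_0=0$ in $W_0$, $V_1=J$ in $W_1$, $B_2$ in the gates and $B_1$ in the rest of $X$, with $0<J<B_1<B_2$. It is infinite outside $X$.

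Up to $O(\eta)$, the reaches are as follows.

| Region | Reach |
|---|---|
| $W_1$ | $a_e\le-17/8$ |
| $W_0$ | $a_e=-1$ |
| $X_0$ | $a_e\ge-1$ |
| $\Gamma_U$ | $a_e\ge4/3$ for $e\in U$, and $a_e\ge-4/7$ for all $e$ |
| $K_{U,b}$ | $a_e\le3/2$ for $e\in U$, and $a_e\le1/2$ otherwise |

We fix $\eta$ and then $\lambda$, both small. Equation (1) then gives four properties.

**(G1)** Two spheres in wells never overlap. A sphere in $W_1$ overlaps nothing.

**(G2)** Moving $x_i\in X_b$ straight toward $v_b$ neither raises $V$ nor creates an overlap.

**(G3)** If $x_i\in\Gamma_U$ in an allowed configuration, every sphere in $i+U$ lies in $X_1\setminus\Gamma$, and both wells are entirely available to sphere $i$.

**(G4)** If the neighbors of $i$ are in wells, with those in $i+U$ in $W_1$, then all of $K_{U,0}\cup K_{U,1}$ is available to sphere $i$.

For (G2), note that every reach grows at a rate bounded below along rays in $\mathcal K$, while the remainder in Eq. (1) has derivative $O(\lambda^2)$. The other three properties follow from the table. Encoding logical rules by mechanical blocking is familiar from sliding-block puzzles [16].

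Let $\Omega\subset X^\Lambda$ be the open set of allowed configurations, and let $\mu\propto\mathbf 1_\Omega\prod_ie^{-\beta V(x_i)}$ with $\beta=1/T$. The spheres perform overdamped Brownian motion with reflection at contacts and walls. This is the semigroup $e^{-tL}$ of the Dirichlet form

$$
\mathcal E(F)=\sum_i\mathcal E_i(F),\qquad \mathcal E_i(F)=\mu(|\nabla_iF|^2),\qquad F\in H^1(\Omega),
$$

where $\nabla_i=\lambda\,\partial/\partial r_i$. The time unit is thus of order the diffusion time across a cavity. The relaxation time is $\tau=\sup_F\mathrm{Var}_\mu(F)/\mathcal E(F)$.

Below, $C$ and $c$ are positive constants that depend only on the geometry. They never depend on $\Lambda$, the time, the temperature or the energies. We write

$$
\delta=e^{-\beta(B_1-J)},\qquad \gamma=e^{-\beta(B_2-B_1)},\qquad \varepsilon=\delta+\sqrt\gamma .
$$

## III. COARSE GRAINING PROCEDURE

We first define the spins and state the mapping. We then examine their statics, their dynamics and the resulting time scales.

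### A. Spins and flip rates

As in Ref. [7], we use the iso-configurational MSD over a time $t_0$,

$$
M_i(x)=\lambda^{-2}\,\mathbb E_x|r_i(t_0)-r_i(0)|^2 .
$$

Let $\Delta$ be the total variance of $r_i/\lambda$ when $x_i$ is uniform in $W_1$. We take $\eta$ small enough that the squared diameter of $W_0$, in the same units, is below $\Delta/4$. The *mobility spin* is $m_i=1$ if $M_i>\Delta/2$, and $m_i=0$ otherwise.

It is convenient to use a second spin, which will turn out to be equivalent. Let $h:X\to[0,1]$ minimize $\int|\nabla h|^2$ subject to $h=b$ on $X_b\setminus\Gamma$. The conductance

$$
g_U=\int_{\Gamma_U}|\nabla h|^2
$$

is positive, finite and independent of temperature. Write $h_1=h$ and $h_0=1-h$. Given $x$, draw independent spins $n_i\in\{0,1\}$ with probabilities $h_{n_i}(x_i)$, afresh at each observation time. The draw is deterministic unless sphere $i$ is in a gate.

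Let $\mathbb P$ be the equilibrium law of $(x,n)$, and let $\pi$ be the law of $n$. Define

$$
Z_b=\int_Xh_be^{-\beta V},\qquad q=\frac{Z_1}{Z_0+Z_1},\qquad \kappa=e^{-\beta B_2}\Big(\frac1{Z_0}+\frac1{Z_1}\Big).
$$

Up to constant factors, $q$ is $e^{-\beta J}$ and $\kappa$ is $\delta\gamma$.

The effective KCM flips spin $i$ up at rate $\kappa c_ip_i$ and down at rate $\kappa c_i(1-p_i)$, where

$$
c_i(n)=\sum_{U\in\mathcal U}g_U\prod_{e\in U}n_{i+e},\qquad p_i=\pi(n_i=1\mid n_j,\ j\ne i). \tag{2}
$$

Sites outside $\Lambda$ count as up. These rates obey detailed balance exactly, and they vanish unless some rule is satisfied. The associated semigroup $e^{-t\bar L}$ has Dirichlet form

$$
\mathcal D(f)=\kappa\sum_i\pi\big[c_ip_i(1-p_i)(\partial_if)^2\big],\qquad \partial_if=f|_{n_i=1}-f|_{n_i=0}.
$$

We compare the two dynamics on $L^2(\mathbb P)$ through

$$
P_tG=e^{-tL}\,\mathbb E[G|x],\qquad \bar P_tG=e^{-t\bar L}\,\mathbb E[G|n].
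$$

Finally, let $\tau^0_\Lambda(q)$ be the relaxation time of the noninteracting KCM, in which $\kappa=1$ and $p_i=q$.

**Theorem.** *Suppose $\varepsilon\le c$ and $q\le1/2$, as holds at low temperature. For every finite $\Lambda$:*

*(i) We have $p_i=q(1+O(\delta))$, and*

$$
\mathbb P(m_i\ne n_i)\le Cq\,(\delta+\kappa t_0+1/t_0).
$$

*(ii) For every $t>0$, in operator norm,*

$$
\|P_t-\bar P_t\|\le C(\varepsilon+t^{-1/2}).
$$

*(iii) If $\theta\le c$ and $\delta^{1/(4d+2)}\le c\,\theta q$, then*

$$
[1-C(\varepsilon+\theta)]\,\tau^0_\Lambda(q+\theta q)\ \le\ \kappa\tau\ \le\ [1+C(\varepsilon+\theta)]\,\tau^0_\Lambda(q-\theta q).
$$

By (i), any coarse-graining time with $1\ll t_0\ll1/\kappa$ gives the same spins, with an error small compared with the density of up spins.

Part (ii) contains the Markov property. Take events $A_1,\dots,A_k$, each of which may involve all the spins, and times $t_1<\dots<t_k$. Replacing one propagator at a time shows that the particles and the KCM assign probabilities to $\{n(t_l)\in A_l\text{ for all }l\}$ that differ by at most

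$$
C\sum_{l=2}^k\big[\varepsilon+(t_l-t_{l-1})^{-1/2}\big].
$$

Together, (i) and (ii) show that the normalized autocorrelation of $m_i$ approaches that of the KCM uniformly over all $t\ge t_0$.

### B. Identifying the mobility field

Let $b(x_j)=0$ if $x_j\in X_0$, and $b(x_j)=1$ otherwise. The *retraction* $\Psi_j$ replaces $x_j$ by $v_b+s(x_j-v_b)$, with $b=b(x_j)$. The constant $s>0$ is chosen so that the image lies in $W_b$.

By (G2), the path of this move stays in $\Omega$ and never lowers the Boltzmann weight. The Jacobian along the path is at least $s^{d+1}$. Changing variables, and integrating $\nabla_jF$ along the path, gives

$$
\mu\circ\Psi_j^{-1}\le C\mu,\qquad \|F-F\circ\Psi_j\|^2\le C\mathcal E_j(F). \tag{3}
$$

**Lemma 1.** *Given $n_i=b$ and all other positions, the probability that $x_i\notin W_b$ is at most $Ce^{-\beta(B_1-V_b)}\le C\delta$.*

*Proof.* Retraction maps the available part of $X_b\setminus\Gamma$ into the available part of $W_b$. The former therefore has at most $C$ times the volume of the latter. If any gate point is available, then all of $W_b$ is, by (G3). Comparing Boltzmann factors proves the claim. ∎

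Let $\mu^{(i)}$ be the Boltzmann weight of the system with sphere $i$ deleted, divided by the full partition function. Put $\omega_i(n)=\int\prod_{j\ne i}h_{n_j}\,d\mu^{(i)}$.

Ignoring the exclusions that involve $i$ gives an upper bound on $\pi(n)$. Restricting $i$ and its neighbors to wells gives a lower bound, by (G1) and Lemma 1 for $\Lambda\setminus\{i\}$. Thus

$$
(1-C\delta)Z_{n_i}\omega_i\le\pi(n)\le Z_{n_i}\omega_i. \tag{4}
$$

It follows that $p_i=q(1+O(\delta))$ and

$$
\mathcal D(f)=(1+O(\delta))\,e^{-\beta B_2}\sum_i\ \sum_{(n_j)_{j\ne i}}c_i\,\omega_i\,(\partial_if)^2. \tag{5}
$$

*Proof of (i).* By Lemma 1, sphere $i$ is outside the wells with probability at most $C\delta q$. By Eq. (4), $\mathcal E(h(x_i))\le Ce^{-\beta B_2}\le C\kappa q$. In equilibrium, the mean-square increment of any $F$ over a time $t$ is at most $2t\mathcal E(F)$. Hence the escape probabilities

$$
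\ell_b(x)=\mathbf 1\{x_i\in W_b\}\,\mathbb P_x(x_i(t_0)\notin W_b)
$$

satisfy $\mu(\ell_b)\le Cq(\delta+\kappa t_0)$.

For $x_i\in W_0$ we have $M_i\le\Delta/4+C\ell_0$, so Markov's inequality settles this case.

For $x_i\in W_1$, let $w$ be $r_i/\lambda$ measured from the centroid of $W_1$, and let $I=\mathbf 1\{x_i\in W_1\}$. Keeping only trajectories that end in $W_1$ gives

$$
M_i\ge\Delta(1-\ell_1)-\big|P_{t_0}[I(|w|^2-\Delta)]\big|-C\big|P_{t_0}[Iw]\big|. \tag{6}
$$

Let $H$ be $I(|w|^2-\Delta)$ or a component of $Iw$. By (G1), $H$ has mean zero on $W_1$ whatever the other positions are. The Poincaré inequality in $W_1$ then gives $|\langle H,F\rangle|\le C\sqrt{q\,\mathcal E(F)}$ for every $F$. Take $F=P_{2t_0}H$ and use the spectral bound $\mathcal E(P_{2t_0}H)\le\|P_{t_0}H\|^2/t_0$. This yields $\|P_{t_0}H\|^2\le Cq/t_0$. The Markov and Chebyshev inequalities, applied to Eq. (6), finish the proof. ∎

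### C. Static correlations

We need two forms of weak dependence. The first concerns positions at fixed spins. Its proof is the usual Dobrushin coupling argument [17], with a distance adapted to hard cores.

**Lemma 2.** *Let $\mathrm{Var}_i$ be the variance in $x_i$ given $n$ and the other positions. Then*

$$
\mathrm{Var}(F|n)\le2\sum_i\mathbb E[\mathrm{Var}_iF\,|\,n].
$$

*Proof.* Fix $n$, and resample each position from its conditional law at rate one. Couple two copies of this process. Assign a site cost $0$ if its two positions agree, cost $1$ if they differ but both lie in the well, and cost $\delta^{-1/2}$ otherwise. There are three cases for an update at $i$.

- If all neighbors agree, the new positions can be made equal.
- If neighbors differ only within wells, (G1) shows that the same part of $W_{n_i}$ is available in both copies. By Lemma 1 the new positions can be made equal with probability $1-C\delta$. The expected cost is at most $C\sqrt\delta$.
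- Otherwise some neighbor has cost $\delta^{-1/2}$, and the expected new cost is at most $1+C\sqrt\delta$.

In each case the expected new cost is at most $C\sqrt\delta$ times the total cost of the neighbors. For small $\delta$ the mean total cost therefore decays at rate at least $1/2$. The oscillation of any bounded function then decays as $O(e^{-t/2})$. The resampling process is reversible, so its spectral gap is at least $1/2$. ∎

The second form concerns the spins. We identify a spin configuration with its set of up sites, and write $\nu_p$ for the product measure of density $p$. Call a set function *$\xi$-local* if

$$
G(A)=\text{const}+\sum_YG_Y(A\cap Y),\qquad |G_Y|\le\xi^{|Y|},
$$

where $Y$ runs over nonempty connected subsets of $\Lambda$.

We use the following case of the Kotecký–Preiss theorem [18]. Suppose real activities $z_A(Y)$ depend on $A$ only through $A\cap Y$, and $|z_A(Y)|\le\xi^{|Y|}$ with $\xi\le c$. Then the sum of $\prod z_A(Y)$ over families of disjoint connected sets is positive, and its logarithm is $C\xi$-local.

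**Lemma 3.** *Let $\hat\pi(A)$ be the probability that all spins in $A$ are down. Then*

$$
\pi=\nu_q\,e^{G},\qquad \hat\pi(A)=(1-q)^{|A|}e^{\hat G(A)}, \tag{7}
$$

*where $G$ and $\hat G$ are $\xi$-local with $\xi=C\delta^{1/(2d+1)}$.*

*Proof.* Up to a constant, each exponential is the probability of no overlap for independent spheres. For $G$, sphere $i$ has density $h_{n_i}e^{-\beta V}/Z_{n_i}$. For $\hat G$, it has density $h_0e^{-\beta V}/Z_0$ if $i\in A$, and $e^{-\beta V}/(Z_0+Z_1)$ otherwise. Each of these densities puts mass at most $C\delta$ outside the wells.

Expand in Mayer graphs and group the connected components. By (G1), a connected graph on $Y$ contributes only if at least $|Y|/(2d+1)$ of its spheres are outside the wells. There are at most $2^{d|Y|}$ graphs and $2^{|Y|}$ choices of those spheres. The activity is thus at most $(C\delta^{1/(2d+1)})^{|Y|}$. ∎

More generally, consider a probability measure $\nu_pe^G$ with $p\le3/4$ and $G$ $\xi$-local, $\xi\le c$. Its conditional up probabilities are $p(1+O(\xi))$. Flipping spin $j$ changes the one at $i$ by at most $Cp\sum_{Y\ni i,j}\xi^{|Y|}$. The coupling of Lemma 2, now with the Hamming distance, gives

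$$
\mathrm{Var}f\le2\sum_i\mathbb E\,\mathrm{Var}_{n_i}f. \tag{8}
$$

We also record a consequence of the Cauchy–Schwarz inequality. If $\mathrm{Var}(\sum_is_i\chi_i)\le M\sum_is_i^2$ for all real $s_i$, then choosing $s_i=\mathrm{Cov}(F,\chi_i)$ gives

$$
\sum_i\mathrm{Cov}(F,\chi_i)^2\le M\,\mathrm{Var}F. \tag{9}
$$

### D. Dynamics of the spins

We compare the two Dirichlet forms in both directions. The use of conductances follows the potential theory of metastability [19]. The additional difficulty is that in a large system many spheres occupy gates at every instant.

When the neighbors of $i$ are in wells, let $\bar F_b$ be the average of $F$ over $x_i\in W_b$.

**Lemma 4.** *With the integral restricted to configurations in which the neighbors of $i$ are in wells,*

$$
e^{-\beta B_2}\int c_i\,(\bar F_1-\bar F_0)^2\,d\mu^{(i)}\le(1+C\sqrt\gamma)\,\mathcal E_i(F).
$$

*Proof.* Fix the other spheres and a satisfied rule $U$. Its corridors are available by (G4). Let $Q$ be the integral of $|\nabla_iF|^2e^{-\beta V}$ over all available $x_i$, and let $Q_U$ be the contribution of $\Gamma_U$.

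The set $O_b=W_b\cup(K_{U,b}\cap\{z<2/5\})$ is a union of two intersecting bounded convex open sets. It is therefore star-shaped with respect to a ball, and hence Lipschitz. The sets $O_0$ and $O_1$ have disjoint closures, and $V\le B_1$ on both.

By the Poincaré inequality and Sobolev extension, $F-\bar F_b$ extends from $O_b$ to a function $H_b$ that vanishes on $O_{1-b}$ and has $\int|\nabla H_b|^2\le Ce^{\beta B_1}Q$. Now $F-H_0-H_1$ equals $\bar F_b$ on $O_b$. The minimizing property of $h$ therefore gives

$$
e^{-\beta B_2}g_U(\bar F_1-\bar F_0)^2\le\big(\sqrt{Q_U}+C\sqrt{\gamma Q}\big)^2\le Q_U+C\sqrt\gamma\,Q.
$$

Sum over the satisfied rules, use $\sum_UQ_U\le Q$, and integrate. ∎

**Lemma 5.** *For $F\in H^1(\Omega)$ and $f=\mathbb E[F|n]$,*

$$
\|F-f\|^2\le C\mathcal E(F),\qquad \mathcal D(f)\le(1+C\varepsilon)\mathcal E(F). \tag{10}
$$

*For any function $f$ of the spins and $F=\mathbb E[f|x]$,*

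$$
\|F-f\|^2\le C\mathcal D(f),\qquad \mathcal E(F)\le(1+C\varepsilon)\mathcal D(f). \tag{11}
$$

*Proof.* **First bound in (10).** Fix $i$, and let $\Psi$ retract all its neighbors. The function $\bar F_{n_i}\circ\Psi$ does not depend on $x_i$, so $\mathbb E\,\mathrm{Var}_iF\le\|F-\bar F_{n_i}\circ\Psi\|^2$. With $b=b(x_i)$, split this difference as

$$
(F-F\circ\Psi_i\circ\Psi)+(F\circ\Psi_i-\bar F_b)\circ\Psi+(\bar F_b-\bar F_{n_i})\circ\Psi .
$$

By Eq. (3), the first term has mean square at most $C\sum_{|j-i|\le1}\mathcal E_j(F)$. The second has mean square at most $C\mathcal E_i(F)$, by Eq. (3), (G1) and the Poincaré inequality in $W_b$.

The third term vanishes unless $x_i$ is in some gate $\Gamma_U$. In that case (G3) shows that $\Psi$ sends the spheres of $i+U$ into $W_1$. Integrating over $x_i$ gives a factor at most $Ce^{-\beta B_2}$. The first bound in Eq. (3) also holds for $\mu^{(i)}$, so Lemma 4 bounds the mean square by $C\mathcal E_i(F)$.

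Summing over $i$ and applying Lemma 2 proves the claim.

**Second bound in (10).** Let $N_i$ be the event that $i$ and its neighbors are all in wells, and put $f_i=\mathbb E[F|n,N_i]$. By (G1), the law of the other spheres given $(n,N_i)$ does not depend on $n_i$. Thus $\partial_if_i$ is the average of $\bar F_1-\bar F_0$ under that law. Equation (4), Jensen's inequality and Lemma 4 give

$$
\kappa\,\pi\big[c_ip_i(1-p_i)(\partial_if_i)^2\big]\le(1+C\varepsilon)\mathcal E_i(F). \tag{12}
$$

The remainder is

$$
f_i-f=\frac{\mathrm{Cov}(F,\mathbf 1_{N_i}|n)}{\mathbb P(N_i|n)},
$$

and the denominator is at least $1-C\delta$. Each position enters at most $2d+1$ of the events $N_i$. Lemma 2 and Eq. (9) therefore give $\sum_i(f_i-f)^2\le C\,\mathrm{Var}(F|n)$. Hence

$$
\kappa\sum_i\pi\big[c_ip_i(1-p_i)(\partial_i(f_i-f))^2\big]\le C\kappa\|F-f\|^2\le C\kappa\,\mathcal E(F).
$$

Combine this with Eq. (12) by the triangle inequality, noting that $\sqrt\kappa\le C\varepsilon$.

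**Bounds (11).** Here $\nabla_iF=\nabla h(x_i)\,\mathbb E[\partial_if|x]$. This vanishes outside the gates, and in $\Gamma_U$ rule $U$ is satisfied, by (G3). Apply Jensen's inequality and drop the exclusions involving $i$ to obtain

$$
\mathcal E_i(F)\le e^{-\beta B_2}\sum_{(n_j)_{j\ne i}}c_i\,\omega_i(\partial_if)^2 .
$$

Equation (5) now gives the second bound.

The spins are independent given $x$, so

$$
\|F-f\|^2\le\sum_i\mathbb E\big[h_0(x_i)h_1(x_i)(\partial_if)^2\big].
$$

The same computation applies, with $\int_{\Gamma_U}h_0h_1\le Cg_U$ in place of $g_U$. ∎

*Proof of (ii).* Define self-adjoint operators on $L^2(\mathbb P)$ by

$$
R=(1+tL)^{-1}\mathbb E[\,\cdot\,|x],\qquad \bar R=(1+t\bar L)^{-1}\mathbb E[\,\cdot\,|n].
$$

For $\|G\|=1$,

$$
\langle G,RG\rangle=\max_F\big[2\langle G,F\rangle-\|F\|^2-t\mathcal E(F)\big],
$$

and the maximizer has $t\mathcal E(F)\le1$. The same formula holds for $\bar R$, with $\mathcal D$ in place of $\mathcal E$.

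Insert $f=\mathbb E[F|n]$ into the formula for $\bar R$. Since $\|f\|\le\|F\|$, Eq. (10) gives

$$
\langle G,\bar RG\rangle\ge\langle G,RG\rangle-C(\varepsilon+t^{-1/2}).
$$

Equation (11) gives the same bound with $R$ and $\bar R$ exchanged. Thus $\|R-\bar R\|\le C(\varepsilon+t^{-1/2})$.

Choose a smooth compactly supported function $\Phi$ with $\Phi(y)=e^{1-1/y}$ on $(0,1]$ and $\Phi(y)=0$ for $y\le0$. Then $P_t=\Phi(R)$ and $\bar P_t=\Phi(\bar R)$. Write $\Phi$ as a Fourier integral and use $\|e^{ikR}-e^{ik\bar R}\|\le|k|\,\|R-\bar R\|$. This gives $\|P_t-\bar P_t\|\le C\|R-\bar R\|$. ∎

Lemma 5 also compares $\tau$ with the relaxation time $\bar\tau$ of the KCM (2). The law of total variance gives $\tau\le(1+C\varepsilon)\bar\tau+C$ and $\bar\tau\le(1+C\varepsilon)\tau+C$. The test function $n_i$ gives $\bar\tau\ge c/\kappa$. Therefore

$$
\tau=(1+O(\varepsilon))\,\bar\tau. \tag{13}
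$$

### E. Removing the residual interaction

The interaction in Eq. (7) is weak, but it can be far larger than the spectral gap, so ordinary perturbation theory does not apply. Weakly interacting KCMs were studied in Ref. [20]. To obtain a sharp comparison, we trade the interaction for a few additional frozen up spins. Conditioning on a random frozen set is also the idea behind the field dynamics of Ref. [21].

*Proof of (iii).* Let $(\phi,\psi)$ be either $(\nu_{q-\theta q},\pi)$ or $(\pi,\nu_{q+\theta q})$. Write $\mathcal D_\phi$ and $\tau(\phi)$ for the Dirichlet form and relaxation time of the KCM with $\kappa=1$ and equilibrium measure $\phi$. By Eq. (13), it suffices to show

$$
\tau(\psi)\le(1+C\theta)\,\tau(\phi). \tag{14}
$$

**Step 1: adding up spins.** We construct a probability measure $\rho$ such that $n\cup\zeta$ has law $\psi$ when $n\sim\phi$ and $\zeta\sim\rho$ are independent. By Lemma 3, the requirement is

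$$
\hat\rho(A)=\hat\psi(A)/\hat\phi(A)=(1-\alpha)^{|A|}e^{\pm\hat G(A)},
$$

for a number $\alpha$ with $\theta q\le\alpha\le2\theta q$. This defines a signed measure of total mass one. Inclusion–exclusion gives

$$
\rho(S)=\sum_{A\subset S}(-1)^{|A|}\hat\rho(S^c\cup A)=\nu_\alpha(S)\,\big\langle e^{\pm\hat G(S^c\cup A)}\big\rangle .
$$

In the bracket, each site of $S$ independently belongs to $A$ with signed weight $1-1/\alpha$, and is omitted with weight $1/\alpha$.

Write $e^{\pm\hat G}$ as a positive constant times $\prod_Y(1+k_Y)$, with $|k_Y|\le(2\xi)^{|Y|}$. Expand the product and group overlapping sets. The bracket factorizes over the groups. The total activity of the groups with union $Y$ is at most

$$
(2/\alpha)^{|Y|}(2\xi)^{|Y|/2}\prod_{Y'\subset Y}\big[1+(2\xi)^{|Y'|/2}\big]\le(C\sqrt\xi/\alpha)^{|Y|}
$$

in absolute value, where $Y'$ runs over connected sets. The hypothesis of (iii) makes $\sqrt\xi/\alpha$ small. The Kotecký–Preiss theorem then shows that $\rho$ is positive, and that $\ln(\rho/\nu_\alpha)$ is $(C\sqrt\xi/\alpha)$-local. In particular, $\rho$ obeys Eq. (8).

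**Step 2: the added spins carry little variance.** Put $f_\zeta(n)=f(n\cup\zeta)$ and $g(\zeta)=\phi(f_\zeta)$. Then

$$
\mathrm{Var}_\psi f=\rho(\mathrm{Var}_\phi f_\zeta)+\mathrm{Var}_\rho\,g .
$$

Let $\chi_i=n_i/p_i^\phi-1$, where $p_i^\phi$ is the conditional up probability under $\phi$. For $i\notin\zeta$,

$$
\partial_ig=\phi\big[(1-p^\phi_i)\,\partial_if_\zeta\big]=\mathrm{Cov}_\phi(f_\zeta,\chi_i).
$$

By the influence bound preceding Eq. (8), the matrix $\sup|\partial_j\chi_i|$ has row and column sums at most $C/q$. Each conditional spin variance is at most $Cq$. Equation (8) therefore gives $\mathrm{Var}_\phi(\sum_is_i\chi_i)\le(C/q)\sum_is_i^2$.

Now apply Eq. (8) to $\rho$, followed by Eq. (9):

$$
\mathrm{Var}_\rho\,g\le C\alpha\,\rho\Big(\sum_{i\notin\zeta}(\partial_ig)^2\Big)\le C\theta\,\rho(\mathrm{Var}_\phi f_\zeta).
$$

Consequently $\mathrm{Var}_\psi f\le(1+C\theta)\,\tau(\phi)\,\rho(\mathcal D_\phi(f_\zeta))$.

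**Step 3: the added spins never block a move.** We have $c_i(n)\le c_i(n\cup\zeta)$ and $|\partial_if_\zeta(n)|\le|(\partial_if)(n\cup\zeta)|$. The conditional up probabilities of both $\phi$ and $\psi$ are $q(1+O(\theta))$. Hence $\rho(\mathcal D_\phi(f_\zeta))\le(1+C\theta)\mathcal D_\psi(f)$, which proves Eq. (14). ∎

### F. Time scales

Let $\tau_\infty=\sup_\Lambda\tau$. By the variational definition, $\sup_\Lambda\tau_\Lambda^0(q)$ is the infinite-volume relaxation time $\tau^0(q)$. Replacing $c_i$ by the usual indicator constraint changes it only by a bounded factor. We use the following known asymptotics as $q\to0$.

- **One-spin facilitation**, with all rules $\{e\}$: $\tau^0=q^{-3+o(1)}$ for $d=1$ and $\tau^0=q^{-2+o(1)}$ for $d=2$ [4].
- **East**, with rules $\{e_1\},\dots,\{e_d\}$: $\ln\tau^0\sim(\ln q)^2/(2d\ln2)$ [4,5].
- **Two perpendicular up neighbors** in $d=2$, with the four rules $\{\pm e_1,\pm e_2\}$: $c/q\le\ln\tau^0\le Cq^{-1}|\ln q|^3$. This family is critical, with difficulty and bilateral difficulty both equal to one. The upper bound is Theorem 2(b) and Remark 2.13 of Ref. [6], and the lower bound follows from results recalled in Sec. 2 there.

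Fix $B_2>B_1>(4d+3)J$ and take $\theta=T/J$. The hypotheses of (iii) then hold at low temperature, and we obtain the following.

**Corollary.** *As $T\to0$ with the potential fixed, the hard-sphere system obeys:*

| Cavity | Relaxation time of the particles |
|---|---|
| One-spin, $d=1$ | $\ln\tau_\infty\sim(B_2+2J)/T$ |
| One-spin, $d=2$ | $\ln\tau_\infty\sim(B_2+J)/T$ |
| East, any $d$ | $\ln\tau_\infty\sim J^2/(2d\,T^2\ln2)$ |
| Two-spin, $d=2$ | $\ln\ln\tau_\infty\sim J/T$ |

For the North-East rule $\{e_1,e_2\}$, $\tau^0(q)$ is finite above an oriented-percolation threshold $q_c\approx0.29$ and infinite below it [4]. Fix $J$ and a small $\theta$, and take $B_1$ and $B_2-B_1$ large. Part (iii) then shows that $\tau_\infty$ is finite for $q_c/(1-\theta)<q\le1/2$ and infinite for $q<q_c/(1+\theta)$. The relaxation time of the spheres thus becomes infinite at a positive temperature, although the weakly interacting statics of Eq. (7) holds on both sides.

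## IV. DISCUSSION

For these systems the mobility-field picture holds in the form sought in Ref. [7]. A spin is read from the MSD on the cage time scale, and its flips obey detailed balance and a local constraint. The elementary rate $\kappa$ is Arrhenius, so all super-Arrhenius growth comes from the KCM. Uniformity in $\Lambda$ is essential here, because at any fixed size the relaxation is eventually Arrhenius.

The constraint stays strict on cooling because of (G3). A neighbor blocks a gate from every position on its own down side, including thermally excited ones, so no finite energy can bypass the rule.

The construction also separates the existence of a KCM from its visibility in the MSD. Part (i) uses the fact that the excited well is the roomier one, in line with the observation that local Debye–Waller factors predict later mobility [22]. Parts (ii) and (iii) do not use this fact, and they remain true if the two wells are congruent. The absence of a short-time signal in Ref. [7] therefore does not by itself exclude a KCM on that time scale.

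Our results have several limits. They concern equilibrium Brownian dynamics in designed cages, without long-range diffusion. Rules containing opposite neighbors are not covered, so our two-spin model is the perpendicular variant of the FA model. The comparison at all times is with the KCM (2), whose rates differ from the noninteracting ones by a relative amount $O(\delta)$. For the strictly noninteracting model we compare only relaxation times. Whether the self-generated cages of a bulk liquid have approximate analogues of (G1)–(G4) remains open.
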